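\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\expect}{\mathbb{E}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\done}{\hfill$\square$\medskip}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{defn}{Definition}[section]

\title{Cognitive Radio: An Elementary Proof of the\\ Capacity Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cognitive radio that knows the message of a licensed user can share
that user's band without lowering its rate. Jovi\v{c}i\'{c} and
Viswanath found the largest rate at which this is possible when the
interference gain is low. We give a short and elementary proof of their
theorem, and of the capacity region behind it. The converse uses no
entropy power inequality, auxiliary-variable outer bound or channel
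enhancement. Its main step is the chain rule, applied to negatively
correlated observations of the cognitive codeword. The forward part
obtains dirty-paper coding by comparing the volumes of two balls.
\end{abstract}

\section{Introduction}

A radio that enters a licensed band must leave the incumbent (primary)
link unharmed. If it knows the primary message in advance, as in the
model of \cite{DMT}, it can pay for the interference it causes by
relaying that message. Jovi\v{c}i\'{c} and Viswanath \cite{JV}
determined the capacity of such a {\em cognitive radio} under two
{\em coexistence conditions}:
\begin{itemize}
\item[(i)] {\em the primary link keeps its interference-free rate, and}
\item[(ii)] {\em the primary receiver keeps a single-user decoder.}
\end{itemize}
Their result covers the low-interference-gain regime, in which the
cognitive radio is heard at least as well by its own receiver as by the
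primary one. In this paper we prove that result in full. The tools are
Fano's inequality, the chain rule, data processing, the maximum-entropy
property of the Gaussian law, and Shannon's coding theorem for a single
Gaussian link.

The difficulty lies in the converse, where one must show that a signal
carrying a given rate to the stronger receiver disturbs the weaker one at
least as much as a Gaussian signal would. The proof in \cite{JV} treats
the supporting lines of a capacity region in two cases, one by the
entropy power inequality (EPI) and one by the channel enhancement of
\cite{WSS}. Wu, Vishwanath and Arapostathis \cite{WVA} obtained the same
region from a single-letter outer bound and a proof that Gaussian inputs
optimize it. The shortest route we know from existing results is to adapt
Bergmans' broadcast converse \cite{Bergmans}, which leaves the work to
the EPI. The simple proofs of the required case of the EPI, in turn,
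differentiate mutual information and estimation error in the
signal-to-noise ratio \cite{GWSV}, or construct a triangular transport
map \cite{Rioul}. The outer bound of \cite{RTD} needs no EPI, but it does
not imply the theorem (see Appendix~\ref{app:sato}).

We keep Bergmans' outline and remove the EPI. The stronger receiver is
represented as holding $k$ noisy copies of the cognitive codeword, and
the weaker one as holding only $j$ of them. The noises are negatively
correlated, by exactly the amount that would make the copies of a
Gaussian input independent. What must be proved then reduces to the fact
that each new copy adds no more entropy than the previous one.

The resulting inequality, Lemma~\ref{lem:compare}, is a form of Bergmans'
lemma. Our contribution is this proof of it, which we have not seen
elsewhere. Its averaging step is Han's inequality \cite{Han} for
exchangeable variables. Its closest relatives known to us are the use of
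independent Gaussian observations in \cite{GWSV}, and the $j/k$
contraction bounds for partial sums of i.i.d.\ variables in
\cite{DKS,KN}. In the forward part, the combination of relaying with
Costa precoding \cite{Costa} is that of \cite{JV,WVA}. We carry out the
precoding by the nearest-point rule of \cite{ESZ}, with Poisson processes
in place of lattice cosets. Poisson codebooks appear in \cite{AB} and,
for channels with state, in \cite{LA}.

Section~\ref{sec:model} sets up the model, and Section~\ref{sec:main}
states the theorem. The whole proof is in Section~\ref{sec:proof}.
Section~\ref{sec:system} records what the scheme asks of the primary
system.

\section{The Channel Model and Problem Statement}\label{sec:model}

\subsection{The cognitive channel}

We use the standard form of \cite{JV}, to which general gains and noise
levels reduce by scaling. Over a block of length $n$, the
{\em cognitive $(1,a,b,1)$ channel} is
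\begin{align}
Y_p&=X_p+aX_c+Z_p,\\
Y_s&=bX_p+X_c+Z_s.
\end{align}
All signals are vectors in $\mathbb{R}^n$, and each noise is
$\Nor(0,\Id)$, independent of the inputs. The gains are $a\geq0$ and
$b\in\mathbb{R}$.\footnote{Negating $X_c$ and $Y_s$ turns $(a,b)$ into
$(-a,-b)$, so the results also hold for $-1\leq a<0$ with $|a|$ in place
of $a$.} The inputs satisfy $\|X_p\|^2\leq nP_p$ and
$\|X_c\|^2\leq nP_c$, where $P_p,P_c>0$. Logarithms are natural, and
$C(x):=\frac12\log(1+x)$. The letter $Z$ always denotes an
$\Nor(0,\Id)$ vector independent of everything else.

\subsection{Coding on the cognitive channel}

The messages $m_p$ and $m_c$ are independent and uniform on sets of sizes
$L_p$ and $L_c$. The codeword $X_p$ is a function of $m_p$, and $X_c$ is a
function of $(m_p,m_c)$. The primary receiver estimates $m_p$ from $Y_p$,
and the secondary receiver estimates $m_c$ from $Y_s$. With no
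restriction on the decoders, this is the {\em interference channel with
degraded message sets} (IC-DMS).

\begin{defn}[Achievability: IC-DMS]
A pair $(R_p,R_c)$ of nonnegative rates is achievable if some sequence of
codes has $\liminf\frac1n\log L_p\geq R_p$ and
$\liminf\frac1n\log L_c\geq R_c$, and both of its average error
probabilities tend to zero.
\end{defn}

\begin{defn}[Capacity]\label{def:capacity}
The capacity of the cognitive channel is the largest $R_c$ for which
$(C(P_p),R_c)$ is achievable with a single-user decoder at the primary
receiver.
\end{defn}

Limits of achievable rates are achievable, by a diagonal choice of codes.
Our forward part uses the minimum-distance decoder, which is the
maximum-likelihood rule when the cognitive radio is absent (for other
decoders see Section~\ref{sec:system}). Our converse holds for every
decoder.

We use two facts about a single Gaussian link. The maximum-entropy
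property gives
\begin{equation}\label{eq:maxent}
h(X+Z)-h(Z)\leq nC\bigl(\expect\|X\|^2/n\bigr).
\end{equation}
Shannon's theorem \cite{Shannon} gives, for any $P,N>0$, codes whose rate
tends to $C(P/N)$, whose codewords all have norm $\sqrt{nP}$, and whose
error probability under minimum-distance decoding in $\Nor(0,N\Id)$ noise
tends to zero. We call these {\em spherical codes}. For such a code the
nearest codeword is the one with the largest inner product with the
received vector. The decoder is therefore unaffected when that vector is
multiplied by a positive constant.

\section{The Main Result}\label{sec:main}

\begin{thm}[{\cite[Theorem 3.1]{JV}}]\label{thm:main}
For $0\leq a\leq1$ and every $b\in\mathbb{R}$, the cognitive $(1,a,b,1)$
channel has capacity
\begin{equation}\label{eq:alpha}
R_c^*=\frac12\log\bigl(1+(1-\alpha^*)P_c\bigr),\qquad
\alpha^*=\frac{a^2P_pP_c}{\bigl(1+\sqrt{1+a^2P_c(1+P_p)}\bigr)^2}.
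\end{equation}
\end{thm}

To see where $\alpha^*$ comes from, suppose that the cognitive radio
spends power $Q\in[0,P_c]$ on its own message and the rest on relaying.
The rate left to the primary link will turn out to be
\begin{align}
F(Q)&:=C\left(\frac{(\sqrt{P_p}+a\sqrt{P_c-Q})^2}{1+a^2Q}\right)\notag\\
&\phantom{:}=C\Bigl(P_p+a^2P_c+2a\sqrt{P_p(P_c-Q)}\Bigr)-C(a^2Q).
\label{eq:F}
\end{align}
For $a>0$, the function $F$ is continuous and strictly decreasing, and
$F(0)>C(P_p)>F(P_c)$. Hence $F(Q^*)=C(P_p)$ for a unique
$Q^*\in(0,P_c)$. With $t=\sqrt{P_c-Q^*}$ this equation reads
\[
a(1+P_p)t^2+2\sqrt{P_p}\,t-aP_pP_c=0,
\]
and its positive root has $t^2=\alpha^*P_c$.\footnote{The constant
$\alpha^*$ is defined by the same equation in \cite{JV}. In the closed
form printed in the 2006 preprint, the outer exponent $1/2$ should be
$2$; it then agrees with (\ref{eq:alpha}).} For $a=0$ put $Q^*=P_c$. In
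both cases the theorem says that the capacity is $C(Q^*)$.

\section{Proof of the Main Result}\label{sec:proof}

\subsection{The forward part}

We first show that the cognitive radio can communicate while acting on
the primary link only as extra gain and extra Gaussian noise.

\begin{lemma}\label{lem:precode}
Let $Q>0$ and $\kappa\geq0$ satisfy $\kappa^2P_p+Q<P_c$, and let
$0\leq R_c<C(Q)$. Take any sequence of primary encoders and decoders
whose error probability vanishes on the single-user channel
\begin{equation}\label{eq:effective}
Y=(1+a\kappa)X_p+\sqrt{1+a^2Q}\,Z.
\end{equation}
Then there are cognitive encoders and decoders of rate $R_c$ with which
both error probabilities vanish on the cognitive channel.
\end{lemma}

\noindent{\em Proof:} Put $\beta=Q/(1+Q)$. Since
$C(Q)=\frac12\log(Q/\beta)$, we can fix $r>\beta$ with
$R_c<\frac12\log(Q/r)$. Consider the following random code.
\begin{itemize}
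\item {\em Ensemble.} For each of $L_c=\lceil e^{nR_c}\rceil$ messages
$m$, draw a homogeneous Poisson process $\Pi_m$ in $\mathbb{R}^n$, with
on average one point in a ball of radius $\sqrt{nQ}$. Also draw a number
$\rho$ distributed as the norm of an $\Nor(0,Q\Id)$ vector. All draws are
independent.
\item {\em Encoder.} Let $S=(b+\kappa)X_p$, and let $U=\beta S+D$ be the
point of $\Pi_{m_c}$ nearest to $\beta S$. Send
\[
X_c=\kappa X_p+V,\qquad V:=\rho D/\|D\|.
\]
\item {\em Decoder.} Output $m$ if $\Pi_m$ is the only process with a
point within distance $\sqrt{nr}$ of $\beta Y_s$. If there is no such
$m$, output a fixed message.
\end{itemize}
Condition on the messages. The law of $\Pi_{m_c}$ is invariant under
translations and rotations, so $D$ has a uniform direction, and
\[
\prob(\|D\|^2>nq)=\exp\bigl(-(q/Q)^{n/2}\bigr),\qquad q>0.
\]
Thus $V$ is exactly $\Nor(0,Q\Id)$, independent of the messages and the
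noises. Moreover, $\|D\|/\sqrt n$ and $\rho/\sqrt n$ both tend to
$\sqrt Q$ in probability, so $\|V-D\|/\sqrt n\to0$ in probability. There
are three ways to fail.

{\em The power constraint.} The variable $\langle X_p,V\rangle/n$ has
mean zero and variance at most $P_pQ/n$. Since $\kappa^2P_p+Q<P_c$, it
follows that $\prob(\|X_c\|^2>nP_c)\to0$.

{\em The primary receiver.} It observes $(1+a\kappa)X_p+aV+Z_p$. This is
the channel (\ref{eq:effective}), so its error probability vanishes.

{\em The secondary receiver.} It observes $Y_s=S+V+Z_s$, and therefore
\[
\beta Y_s-U=\bigl[\beta Z_s-(1-\beta)V\bigr]+(V-D).
\]
The bracket is $\Nor(0,\beta\Id)$, because $\beta^2+(1-\beta)^2Q=\beta$.
As $r>\beta$, the decoding ball contains $U$ with probability tending to
one. The other processes are independent of $Y_s$, so the expected number
of their points in this ball is at most $e^{nR_c}(r/Q)^{n/2}\to0$.

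For each $n$, fix a realization of the ensemble for which the sum of the
three failure probabilities is at most its average. Replace every
codeword that violates the power constraint by $0$. Each error
probability is then at most that sum, which tends to zero.\done

Now let $0<Q<Q^*$, and choose $\kappa$ so that
\begin{equation}\label{eq:kappa}
1+a\kappa=\sqrt{1+a^2Q},
\end{equation}
with $\kappa=0$ if $a=0$. Then $\kappa^2P_p+Q<P_c$. This is clear for
$a=0$, and for $a>0$ it restates the inequality $F(Q)>C(P_p)$. The output
of (\ref{eq:effective}) is now a positive multiple of $X_p+Z$. So
Lemma~\ref{lem:precode} applies to spherical codes of rate tending to
$C(P_p)$, designed for unit noise, with their decoder unchanged. Letting
$R_c\uparrow C(Q)$ and $Q\uparrow Q^*$ shows that the capacity is at
least $C(Q^*)$.

\subsection{The converse part}

\subsubsection{Proof outline}

We drop condition (ii) and bound the rates of the IC-DMS. A cognitive
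rate $C(Q)$ costs the primary link in two ways. At most $P_c-Q$ of the
cognitive power is left for relaying, and the cognitive signal takes up at
least $C(a^2Q)$ of the information rate at the primary receiver. These
two costs give the two terms of (\ref{eq:F}). The first follows from
(\ref{eq:maxent}), and the second from the next lemma.

\subsubsection{Comparing the two receivers}

\begin{lemma}\label{lem:compare}
Let the random pair $(M,X)$ take finitely many values, with
$X\in\mathbb{R}^n$. For $Q\geq0$ and $0\leq a\leq1$,
\[
I(X;X+Z\mid M)\geq nC(Q)\quad\Longrightarrow\quad
I(X;aX+Z\mid M)\geq nC(a^2Q).
\]
\end{lemma}

\noindent{\em Proof:} We may assume $a,Q>0$. Fix an integer $k\geq2$ and
put $c=k(1+Q)$. Let $N_1,\ldots,N_k\in\mathbb{R}^n$ be centered and
jointly Gaussian, independent of $(M,X)$, with
\[
\expect[N_iN_l^T]=(c\,\delta_{il}-Q)\,\Id.
\]
This is a nondegenerate covariance, since the $k\times k$ matrix
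$(c\,\delta_{il}-Q)$ has eigenvalues $c$ and $c-kQ=k$. Put $T_i=X+N_i$.
For comparison, let $G\sim\Nor(0,Q\Id)$ be independent of the $N_i$. The
vectors $G+N_i$ are then {\em independent} $\Nor(0,c\Id)$ vectors. Call
their common entropy $\eta$.

For $1\leq j\leq k$, the average $\bar N$ of $N_1,\ldots,N_j$ has the
same covariance $t_j\Id$ with each of them, where
\[
t_j:=c/j-Q.
\]
Hence $\bar N$ is $\Nor(0,t_j\Id)$ and is independent of the differences
$(N_i-\bar N)_{i\leq j}$. The first $j$ noisy copies of an input thus
carry the same information as their average, which is one copy with noise
variance $t_j$. Applying this to both $X$ and $G$, we get
\begin{align}
\Delta_j&:=I(X;X+\sqrt{t_j}\,Z\mid M)-nC(Q/t_j)\notag\\
&\phantom{:}=I(X;T_1,\ldots,T_j\mid M)-I(G;G+N_1,\ldots,G+N_j)\notag\\
&\phantom{:}=h(T_1,\ldots,T_j\mid M)-j\eta\notag\\
&\phantom{:}=\sum_{i=1}^j\bigl[h(T_i\mid T_1,\ldots,T_{i-1},M)-\eta\bigr].
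\label{eq:chain}
\end{align}
In the third line, the term $h(N_1,\ldots,N_j)$ has cancelled between the
two mutual informations. All the entropies are finite, as those of finite
mixtures of nondegenerate Gaussians.

The summands in (\ref{eq:chain}) are nonincreasing. Indeed, the $T_i$ are
exchangeable given $M$, so
\[
h(T_{i+1}\mid T_1,\ldots,T_i,M)\leq h(T_{i+1}\mid T_2,\ldots,T_i,M)
=h(T_i\mid T_1,\ldots,T_{i-1},M).
\]
Therefore $\Delta_j/j\geq\Delta_k/k$. Since $t_k=1$, the hypothesis says
that $\Delta_k\geq0$. Hence every $\Delta_j$ is nonnegative.

Finally, take $j=\lfloor k(1+Q)/(a^{-2}+Q)\rfloor$. Then $j\leq k$
because $a\leq1$, and $j\geq1$ for large $k$. As $t_j\geq a^{-2}$, data
processing gives
\[
I(X;aX+Z\mid M)\geq I(X;X+\sqrt{t_j}\,Z\mid M)\geq nC(Q/t_j).
\]
Let $k\to\infty$, so that $t_j\to a^{-2}$.\done

\subsubsection{The capacity region of the IC-DMS}

\begin{thm}[{\cite[Theorem 4.1]{JV}, \cite{WVA}}]\label{thm:region}
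Let $0\leq a\leq1$ and $b\in\mathbb{R}$. A pair $(R_p,R_c)$ of
nonnegative rates is achievable on the IC-DMS if and only if
\[
R_p\leq F(Q)\quad\text{and}\quad R_c\leq C(Q)
\qquad\text{for some }Q\in[0,P_c].
\]
\end{thm}

\noindent{\em Proof of achievability:} For $0<Q<P_c$, apply
Lemma~\ref{lem:precode} to spherical codes for the channel
(\ref{eq:effective}). As $\kappa\uparrow\sqrt{(P_c-Q)/P_p}$, the capacity
of that channel tends to $F(Q)$. The remaining pairs are limits of those
obtained in this way.

\medskip
\noindent{\em Proof of converse:} Take codes achieving $(R_p,R_c)$. By
Fano's inequality,
\[
\liminf\tfrac1nI(m_p;Y_p)\geq R_p,\qquad
\liminf\tfrac1nI(m_c;Y_s)\geq R_c.
\]
Write $R_c=C(Q_0)$, and let $Q=\theta Q_0$ with $0<\theta<1$. The messages
are independent and $m_p$ determines $X_p$. So, for all large $n$,
\begin{equation}\label{eq:fano}
nC(Q)\leq I(m_c;Y_s)\leq I(m_c;Y_s\mid m_p)\leq I(X_c;X_c+Z\mid m_p).
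\end{equation}

Let $\bar X=\expect[X_c\mid m_p]$. Subtracting $\bar X$ and then dropping
the conditioning bounds the last term of (\ref{eq:fano}) by
$h(X_c-\bar X+Z)-h(Z)$. By (\ref{eq:maxent}), this forces
$\expect\|X_c-\bar X\|^2\geq nQ$, and hence
\[
\expect\|\bar X\|^2=\expect\|X_c\|^2-\expect\|X_c-\bar X\|^2
\leq n(P_c-Q).
\]
In particular $Q\leq P_c$. Since
$\expect\langle X_p,X_c\rangle=\expect\langle X_p,\bar X\rangle$, the
Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:power}
\tfrac1n\expect\|X_p+aX_c\|^2\leq P_p+a^2P_c+2a\sqrt{P_p(P_c-Q)}.
\end{equation}

Now write
\[
I(m_p;Y_p)=\bigl[h(Y_p)-h(Z_p)\bigr]-I(X_c;aX_c+Z_p\mid m_p).
\]
The bracket is bounded above by (\ref{eq:maxent}) and (\ref{eq:power}).
The last term is at least $nC(a^2Q)$, by (\ref{eq:fano}) and
Lemma~\ref{lem:compare}. Comparing with (\ref{eq:F}), we obtain
$I(m_p;Y_p)\leq nF(Q)$, and so $R_p\leq F(Q)$. Letting
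$\theta\uparrow1$ gives $Q_0\leq P_c$ and $R_p\leq F(Q_0)$.\done

\subsubsection{The capacity of the cognitive channel}

Suppose that $(C(P_p),R_c)$ is achievable, with any decoders. By
Theorem~\ref{thm:region}, some $Q\in[0,P_c]$ has $F(Q)\geq C(P_p)$ and
$R_c\leq C(Q)$. Then $Q\leq Q^*$, because $F$ is strictly decreasing when
$a>0$ and $Q^*=P_c$ when $a=0$. Hence $R_c\leq C(Q^*)$. Together with the
forward part, this proves Theorem~\ref{thm:main}.\done

\section{System-level Considerations}\label{sec:system}

\subsection{The primary code can be chosen first}

Lemma~\ref{lem:precode} takes the primary code as given. A reliable
spherical code can thus be installed with no knowledge of $a$, $b$ or
$P_c$, and the cognitive radio can later reach $R_c^*$ with no change at
either primary terminal. Any other encoder and decoder that are reliable
on the channel $X_p+Z$ also work, joint-typicality decoding included,
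provided that the receiver first divides its signal by the gain
(\ref{eq:kappa}).

\subsection{The primary rate needs no back-off}

Definition~\ref{def:capacity} lets the primary rate approach $C(P_p)$ as
$n$ grows. For $a>0$ it can be at least $C(P_p)$ at every block length.
Indeed, $F(Q)>C(P_p)$ for $Q<Q^*$, so the codes in the proof of
Theorem~\ref{thm:region} carry any cognitive rate below $R_c^*$ together
with a primary rate strictly above $C(P_p)$.

\appendix

\section{A sum-rate bound does not suffice}\label{app:sato}

This appendix is not used in the proof. It explains why the short
argument of \cite{RTD} cannot replace Lemma~\ref{lem:compare}. In our
notation, the outer bound (7) of the arXiv version of that paper is the
union, over scalar input laws obeying the power constraints, of the
regions
\begin{gather*}
R_c\leq I(X_c;Y_s\mid X_p),\qquad R_p\leq I(X_p,X_c;Y_p),\\
R_p+R_c\leq I(X_p,X_c;Y_p)+I(X_c;Y_s\mid Y_p,X_p),
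\end{gather*}
where the two noises may be coupled in any way. Theorem~III.1 there
states that this bound reduces to the capacity region when $a\leq1$. The
following example shows that it can be strictly larger.

Take $a=\frac12$, $P_p=16$ and $P_c=21$. Then $\alpha^*=\frac{16}{21}$
and $R_c^*=\frac12\log6$. Let $X_p\sim\Nor(0,16)$ and
$X_c=\frac34X_p+V$, with $V\sim\Nor(0,12)$ independent of $X_p$. The
first two bounds equal $\frac12\log13$ and $\frac12\log\frac{137}{4}$.
For every coupling of the noises,
\[
I(X_c;Y_s\mid Y_p,X_p)\geq I(X_c;Y_s\mid X_p)-I(X_c;Y_p\mid X_p)
=\tfrac12\log\tfrac{13}{4}.
\]
Since $17\cdot\frac{13}{2}<\frac{137}{4}\cdot\frac{13}{4}$, all three
bounds hold at $R_p=C(P_p)=\frac12\log17$ and
$R_c=\frac12\log\frac{13}{2}>R_c^*$.

\end{document}
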